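# SHARP BOUNDS ON THE MASS AND MAGNETIC MULTIPOLES OF STATIC SOLUTIONS OF EINSTEIN–MAXWELL EQUATIONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Using an operator form of the soliton technique of Belinskii and Zakharov, a static magnetovac solution is generated from any pair of positive measures of compact support. These are shown to be all the asymptotically flat, axially symmetric magnetovac solutions whose sources lie on a segment of the axis and whose lapse $N$ keeps $N$ and $\rho^2/N$ bounded near it. The class includes any number of aligned charged black holes. Necessary and sufficient conditions on the mass and magnetic multipole moments of such a source are obtained to every order. In particular, a neutral source of mass $M>0$ and length $\ell$ has magnetic dipole moment $\mu$ and mass quadrupole moment $M_2$ obeying
$$\mu^2\le \tfrac14M^2(\ell^2-M^2),\qquad M_2\ge \mu^2/M-M^3/4 .$$
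Each bound is attained by Bonnor's magnetic dipole and by no other solution.

## 1 INTRODUCTION

In this paper we determine which multipole moments a static magnetized source on the symmetry axis can have. Chaudhuri, Nandi and Chaudhuri [1] recovered Bonnor's dipole [2] from the two-soliton solution of Belinskii and Zakharov (BZ) [3], and evaluated its mass and magnetic moment. We show that their family is the lowest extremal case of a general result. There are three steps:

(i) the soliton poles are replaced by a self-adjoint operator, which gives solutions with no singularities off the axis;

(ii) every solution obeying a two-sided bound on the lapse is shown to arise in this way;

(iii) the possible multipole moments are read off from the operator.

Much is known about individual solutions. Multisoliton metrics can be fitted to finitely many multipoles [4], and $n$ aligned charged sources are described by determinants [5]. These formulae do not say when singularities off the axis are absent. Existence theorems for prescribed vacuum multipoles, such as [6], hold only near infinity. Weinstein [7] constructed multi-black-hole fields with given horizons and charges. Han, Khuri, Weinstein and Xiong [8] recently proved that the forces between the holes are attractive except in the Majumdar–Papapetrou case. The same reduced equations govern toric gravitational instantons, for which recent twistor and soliton descriptions are given in [9].

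To our knowledge, none of these works determines the range of the multipole moments. The familiar restriction is $M\ge|Q|$ [10], which is the first member of the hierarchy found here.

Several ideas are borrowed. A link between the Ernst equation and the Toda lattice appears in [11]. The vacuum case of our problem is Markov's moment problem for a bounded density [12]. Step (ii) runs the classical continued-fraction algorithm [13] by means of known symmetries of the field equations [14].

Sect. 2 gives the field equations and transformations. The solutions are constructed in Sect. 3 and proved to exhaust the class in Sect. 4. Sect. 5 treats the multipole moments, and Sect. 6 concludes.

## 2 FIELD EQUATIONS AND TRANSFORMATION TECHNIQUES

Consider the metric
$$ds^2=N^2dt^2-N^{-2}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right] \tag{1}$$
with 4-potential $A\,d\phi$. Let $\nabla,\Delta$ be the flat operators on $\mathbb R^3$, and put $r=(\rho^2+z^2)^{1/2}$ and $\partial=\frac12(\partial_z-i\partial_\rho)$. The magnetic scalar potential $\chi$ is defined by
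$$\partial A=i\rho N^{-2}\partial\chi . \tag{2}$$
The Einstein–Maxwell equations are [14]
$$\Delta\ln N=N^{-2}|\nabla\chi|^2,\qquad \nabla\cdot(N^{-2}\nabla\chi)=0, \tag{3}$$
$$\partial\gamma=2i\rho N^{-2}\left[(\partial N)^2-(\partial\chi)^2\right]. \tag{4}$$
In terms of $E_\pm=N\mp\chi$ and $\xi_\pm=(1-E_\pm)/(1+E_\pm)$, Eq. (3) takes either of the forms
$$N\Delta E_\pm=|\nabla E_\pm|^2,\qquad (\xi_+\xi_--1)\Delta\xi_\pm=2\xi_\mp|\nabla\xi_\pm|^2, \tag{5}$$
and
$$N=\frac{1-\xi_+\xi_-}{(1+\xi_+)(1+\xi_-)},\qquad \chi=\frac{\xi_+-\xi_-}{(1+\xi_+)(1+\xi_-)}. \tag{6}$$

Let $\Gamma=\{\rho=0,\ |z|\le K\}$, where $K>0$, and let $\ell=2K$. A *solution* is a pair of smooth axisymmetric functions $N>0$, $\chi$ on $\mathbb R^3\setminus\Gamma$ satisfying (3). It is real-analytic by elliptic regularity. The functions $A$ and $\gamma$ follow by quadrature. They are smooth in $(\rho^2,z)$ and constant on each of the half-axes $\pm z>K$.

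We write $O_1(r^{-k})$ for a function that is $O(r^{-k})$ with gradient $O(r^{-k-1})$.

**Definition.** A solution is *tame* if $N$ and $\rho^2/N$ are bounded near $\Gamma$. It is *admissible* if in addition $N-1$ and $\chi$ are $O_1(r^{-1})$.

Nothing is assumed about $A$ or about the nature of the sources. The circles about the axis have circumference $2\pi\rho/N$. Both this and $N$ stay bounded at a regular horizon, extreme or not, and at a conical strut. Asymptotically flat systems of aligned black holes of the form (1) are therefore admissible.

We use three standard transformations of solutions.

(a) $E_\pm\to\lambda E_\pm\pm c$, with constants $\lambda>0$ and $c$. This preserves tameness.

(b) $E_\pm\to-1/E_\pm$, when $E_+<0<E_-$. Here $N\to N/|E_+E_-|$. Tameness is preserved if $|E_\pm|$ are bounded above and away from zero near $\Gamma$.

(c) Put $v=\rho/N$ and $w=A+iv$. For $\rho>0$, Eqs. (2) and (3) say that $w$ is a harmonic map into the hyperbolic half-plane. Hence $w'=-1/w$ gives another solution there. From (2),
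$$\partial E_+=\frac{i\rho}{v^2}\partial w-\frac{i}{2v},\qquad \partial E_-=-\frac{i\rho}{v^2}\partial\bar w-\frac{i}{2v}.$$
Comparison with the same formulae for $w'$ gives
$$N'=N|w|^2=NA^2+\frac{\rho^2}{N},\qquad \partial E'_+=\bar w^2\partial E_++\bar w,\qquad \partial E'_-=w^2\partial E_--w. \tag{7}$$
If $A\ne0$ on both half-axes, (7) shows that the new pair is smooth there with $N'>0$.

The next lemma is a version of known results [15].

**Lemma 1.** *For an admissible solution, $U_\pm=r\xi_\pm$ are analytic functions of $\bar{\mathbf x}=\mathbf x/r^2$ near $\bar{\mathbf x}=0$. The coefficients of the convergent series*
$$\xi_\pm(0,z)=\sum_{j\ge0}s_j^\pm z^{-j-1}\qquad(z\text{ large and positive}) \tag{8}$$
*determine the solution.*

*Proof.* In the inverted coordinates (5) reads
$$(\bar r^2U_+U_--1)\bar\Delta U_\pm=2U_\mp\left(\bar r^2|\bar\nabla U_\pm|^2+2U_\pm\,\bar{\mathbf x}\cdot\bar\nabla U_\pm+U_\pm^2\right).$$
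Both $U_\pm$ and $\bar r\bar\nabla U_\pm$ are bounded, and hence so is $\bar\Delta U_\pm$. The singularity at the origin is therefore removable, and elliptic regularity gives analyticity.

The difference $\delta$ of two solutions obeys $|\bar\Delta\delta|\le c(|\delta|+\bar r|\bar\nabla\delta|)$. If $\delta\neq0$, its lowest Taylor term is thus an axisymmetric harmonic polynomial. Such a polynomial does not vanish identically on the axis. Solutions with the same coefficients therefore agree near infinity, and everywhere by analyticity. ∎

The usual Ernst potentials are $(\xi_+\pm\xi_-)/(1+\xi_+\xi_-)$. By [16], the mass and magnetic multipole moments of order at most $j$ are invertible polynomial functions of $s_0^\pm,\dots,s_j^\pm$. The mass $M$, magnetic charge $Q$, mass dipole $d$, magnetic dipole $\mu$ and mass quadrupole $M_2$ are given by
$$s_0^\pm=\tfrac12(M\pm Q),\qquad s_1^\pm=\tfrac12(d\pm\mu),\qquad M_2=s_2^++s_2^--Ms_0^+s_0^-. \tag{9}$$

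## 3 MAGNETOSTATIC SOLUTIONS USING THE SOLITON TECHNIQUE

Let $\sigma_\pm$ be finite positive measures of compact support on the real line. Either may be zero. Put $H_\pm=L^2(\sigma_\pm)$ and $H=H_+\oplus H_-$. Let $h_\pm\in H_\pm$ be the constant function 1, and let $S=\pm1$ on $H_\pm$. Define the bounded self-adjoint operator
$$T(f_+,f_-)=\left(tf_++\int f_-\,d\sigma_-,\ \ tf_-+\int f_+\,d\sigma_+\right), \tag{10}$$
where $t$ is the variable on the line. In bases of orthonormal polynomials, $T$ is a two-sided Jacobi matrix.

Fix $K\ge\|T\|$ and set
$$D=z-T,\quad R=(\rho^2+D^2)^{1/2},\quad X=R+D,\quad Y=S(R-D)S,\quad C=\tfrac12(X+Y). \tag{11}$$
The eigenvalues of $R-D$ are the pole trajectories of BZ. Let $R_\pm$ be the compression of $R$ to $H_\pm$.

**Theorem 1.** *The functions*
$$\xi_\pm=\langle h_\pm,R_\pm^{-1}h_\pm\rangle,\qquad A=-\langle h_+-h_-,\,XC^{-1}(h_++h_-)\rangle \tag{12}$$
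*give, through (6), an admissible solution with*
$$\xi_\pm(0,z)=\int\frac{d\sigma_\pm(t)}{z-t}\qquad(z>K). \tag{13}$$
*If $H$ is finite-dimensional, then $e^{\gamma}=(\det C/\det R)^2$.*

*Proof.* We first check positivity. For $\rho>0$, the identity $(R+D)(R-D)=\rho^2$ gives
$$X,\ Y,\ C\ \ge\ \rho^2/(2\|R\|).$$
On the upper half-axis $C=z-T$, and on the lower one $C=S(T-z)S$. Thus $C$ is positive, invertible and smooth off $\Gamma$.

Let $V:\mathbb R^2\to H$ have columns $h_++h_-$ and $h_+-h_-$, and let $\eta=\mathrm{diag}(1,-1)$. From (10) and (11),
$$C=R_+\oplus R_--h_+h_-^*-h_-h_+^*,\qquad \hat C:=SCS=C+V\eta V^*. \tag{14}$$
With $u_\pm=R_\pm^{-1}h_\pm$ one has $C(u_\pm+\xi_\pm u_\mp)=(1-\xi_+\xi_-)h_\pm$. Positivity of $C$ then gives $\xi_+\xi_-<1$, and
$$\langle h_\pm,C^{-1}h_\pm\rangle=\frac{\xi_\pm}{1-\xi_+\xi_-},\qquad \langle h_+,C^{-1}h_-\rangle=\frac{\xi_+\xi_-}{1-\xi_+\xi_-}. \tag{15}$$
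Hence $N>0$ and
$$G:=\eta+V^*C^{-1}V=\frac1N\begin{pmatrix}1&\chi\\ \chi&\chi^2-N^2\end{pmatrix}. \tag{16}$$
The first entry shows that $1\le1/N\le1+2M\|R\|/\rho^2$, which is tameness. Since $R=r+O(1)$ and $\nabla R=O(1)$, we have $\xi_\pm=O_1(r^{-1})$. On the upper half-axis $R=D$, which gives (13).

We next verify the field equations for $\rho>0$. They then hold on the half-axes by continuity. Since $\rho^2X^{-1}=SYS$ and $\rho^2Y^{-1}=SXS$,
$$\rho^2\hat C^{-1}=XC^{-1}Y=YC^{-1}X. \tag{17}$$
Put $p=(X+i\rho)^{-1}$ and $q=(Y-i\rho)^{-1}$. Differentiating (11) gives $\partial X=Xp$ and $\partial Y=-Yq$, so that
$$\partial C=-\tfrac{i\rho}{2}(p+q)=-i\rho\,pCq=-i\rho\,qCp. \tag{18}$$
The last form gives $p=(i/\rho)C^{-1}(Y-i\rho)\,\partial C$. With (17), this yields
$$\partial(XC^{-1})=(Xp-XC^{-1}\partial C)\,C^{-1}=i\rho\,\hat C^{-1}(\partial C)\,C^{-1}.$$
By (14) and (16), $V^*C^{-1}=G\eta V^*\hat C^{-1}$. Therefore
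$$J:=G^{-1}\partial G=-\eta V^*\hat C^{-1}(\partial C)C^{-1}V,\qquad \partial(V^*XC^{-1}V)=-i\rho\,\eta J. \tag{19}$$
The matrix $V^*XC^{-1}V$ is real, so (19) implies $\nabla\cdot(G^{-1}\nabla G)=0$. From (16),
$$J_{21}=-N^{-2}\partial\chi,\qquad J_{11}=-\partial\ln N+\chi N^{-2}\partial\chi .$$
These two entries give (3). The $21$ entry of (19) shows that $A$ in (12) satisfies (2).

Finally, let $H$ be finite-dimensional. Eq. (4) reads $\partial\gamma=i\rho\,\mathrm{tr}J^2$. By (14) and (19), $\mathrm{tr}J^2=\mathrm{tr}Z^2$, where $Z=(C^{-1}-\hat C^{-1})\partial C$. Write $p'=C^{-1}pC$. Eqs. (17) and (18), with $q=SpS+i/\rho$, give
$$Z=q^{-1}(p'-SpS)\,q .$$
Now $\mathrm{tr}(C^{-1}\partial C)=-i\rho\,\mathrm{tr}(p'q)$ and $2i\rho\,p(p+i/\rho)=-(D+i\rho)^{-1}$. Hence
$$i\rho\,\mathrm{tr}Z^2=2\,\mathrm{tr}(C^{-1}\partial C)-\mathrm{tr}(D+i\rho)^{-1}=2\,\partial\ln\frac{\det C}{\det R}.$$
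The integration constant is fixed by $C=R$ on the upper half-axis. ∎

We call the finite-dimensional solutions *soliton solutions*. Continuous measures are needed as well. For example, semicircle laws of total masses $(M\pm Q)/2$ on $|t|\le(M^2-Q^2)^{1/2}$ give the axis values of the Reissner–Nordström field.

## 4 GENERATION OF ALL ADMISSIBLE SOLUTIONS

We now prove the converse of Theorem 1. The main difficulty is that nothing is known on $\Gamma$ beyond the bounds on $N$. Let $\Omega=\{\rho\le L,\ |z|\le L\}$ with $L>K$, and put $\tau=\ln(L/\rho)$. Integrals over $z$ run from $-L$ to $L$, and $c$ denotes various constants.

**Lemma 2.** *Let $u$ be axisymmetric, continuous on $\Omega\setminus\Gamma$ and subharmonic for $\rho>0$. If $\int|u|\,dz=o(\tau)$ as $\rho\to0$, then $u\le\max_{\partial\Omega}u$.*

*Proof.* Take $c>\max_{\partial\Omega}u$. The subharmonic function $\max(u-c,0)$ vanishes near $\partial\Omega$. Its integral over $z$ is therefore a non-negative convex function of $\tau$ that vanishes near $\tau=0$. Being $o(\tau)$, this function is zero. ∎

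**Lemma 3.** *For a tame solution:*

*(i) $E_\pm\le\max_{\partial\Omega}E_\pm$ in $\Omega\setminus\Gamma$. In particular $E_\pm$ are bounded near $\Gamma$.*

*(ii) $N'$ and $\rho^2/N'$ in (7) are bounded near $\Gamma$.*

*Proof.* Put $\psi=-\ln N$ and $\varepsilon=N^{-2}|\nabla\chi|^2$. Then $\Delta\psi=-\varepsilon$, and $\psi$ is bounded below near $\Gamma$. A segment is a polar set in $\mathbb R^3$, so $\psi$ extends superharmonically across $\Gamma$ [17].

By the Riesz decomposition [17], on a ball containing $\Omega$ the function $\psi$ is a harmonic function plus the Newtonian potential of a finite positive axisymmetric measure $\nu$. Off $\Gamma$ this measure has density $\varepsilon/4\pi$. Consequently
$$I(z)=\int_0^L\varepsilon\,\rho\,d\rho$$
is integrable in $z$.

(i) Since $N$ is bounded, the Cauchy–Schwarz inequality along lines of constant $z$ gives $|\chi|\le c+c(I\tau)^{1/2}$. Thus $\int|E_\pm|\,dz=o(\tau)$. By (5) the functions $E_\pm$ are subharmonic, and Lemma 2 applies. The lower bounds follow from $E_++E_->0$.

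(ii) Define
$$\omega(\rho,z)=\sup_{\rho\le\rho'\le L}\psi(\rho',z)-\psi(\rho,z).$$
We claim that $\int\omega\,dz=o(\tau)$. The harmonic part of $\psi$ contributes a bounded amount. The part of $\nu$ on the axis contributes nothing, because its potential decreases with $\rho$.

Consider a ring of unit mass and radius $\rho_0>0$ at height $z_0$. For $\rho'\ge\rho$, the squared distance from $(\rho',z)$ to the point of the ring at relative azimuth $\varphi$ is at least
$$(z-z_0)^2+\max(\rho,\rho_0)^2\sin^2\varphi .$$
Averaging the inverse distance over $\varphi$ and integrating over $z$, we find that the ring contributes at most
$$c+2\ln^+\!\big(L/\max(\rho,\rho_0)\big).$$
After division by $\tau\ge1$ this is uniformly bounded, and it tends to zero as $\rho\to0$ for each $\rho_0>0$. Dominated convergence with respect to $\nu$ proves the claim.

By (2), $|A_{,\rho}|\le\rho\,\varepsilon^{1/2}e^{\psi}$. Tameness gives $\rho^2e^\psi\le c$. Hence
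$$|A(\rho,z)-A(L,z)|^2\le I(z)\int_\rho^L\rho'e^{2\psi(\rho',z)}\,d\rho'\le c\,I(z)\,\tau\,e^{\psi(\rho,z)+\omega(\rho,z)}.$$
Multiplying by $N=e^{-\psi}$, we obtain
$$\ln(1+N')\le c+\ln(1+I)+\ln(1+\tau)+\omega .$$
The integral of the right side over $z$ is $o(\tau)$. The left side is subharmonic for $\rho>0$, because $\ln N'$ is subharmonic by (3). Lemma 2 now bounds $N'$. Finally, $\rho^2/N'\le N$ by (7). ∎

**Lemma 4.** *An admissible solution has $\xi_\pm\ge0$ and $\xi_+\xi_-<1$. Either $\xi_+\equiv0$, or $s_0^+>0$ and there is an admissible solution $\xi'_\pm$ such that, on the upper half-axis,*
$$\xi_+=\frac{s_0^+}{z-s_1^+/s_0^+-\xi'_+}. \tag{20}$$

*Proof.* Letting $L\to\infty$ in Lemma 3(i) gives $E_\pm\le1$. Since $E_++E_->0$, also $E_\pm>-1$. Thus $\xi_\pm\ge0$, and $\xi_+\xi_-<1$ by (6).

Suppose $\xi_+\not\equiv0$. By the strong maximum principle, the superharmonic function $1-E_+$ is positive. It therefore exceeds a positive multiple of $1/r$ at large distances, so $s_0^+>0$. By Lemma 3(i) it is bounded away from zero near $\Gamma$, and so is $1+E_->1-E_+$.

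Apply (b) to the pair $(E_+-1,\,E_-+1)$, and then apply (a). This gives the tame solution
$$\hat E_+=2s_0^+/\xi_+,\qquad \hat E_-=-2s_0^+\xi_- .$$
Shift the origin of $z$ so that $s_1^+=0$. The preceding lemmas are unaffected by this shift. Lemma 1 gives
$$\hat E_+=2r+O_1(r^{-1}),\qquad \hat E_-=O_1(r^{-1}).$$
Eq. (2) then gives $\partial\hat A=-\partial(z/r)+O(r^{-3})$. Choose the integration constant so that $\hat A=-z/r+O(r^{-2})$. Then $\hat A=-1$ on the upper half-axis and $\hat A=1$ on the lower one. With the unit complex number $\zeta=(z-i\rho)/r=2\,\partial r$, we have
$$\hat w=-\zeta+O(r^{-2}),\qquad \partial\hat E_+=\zeta+O(r^{-2}).$$

Now apply (c). The result is tame by Lemma 3(ii). From (7),
$$\hat N'=r+O(r^{-1}),\qquad \partial\hat E'_+=O(r^{-2}),\qquad \partial\hat E'_-=\zeta+O(r^{-2}).$$
A suitable choice of the constant in $\hat\chi'$ therefore gives
$$\hat E'_+=O_1(r^{-1}),\qquad \hat E'_-=2r+O_1(r^{-1}).$$
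By Lemma 3(i), $\hat E'_+\le0$, so $\hat E'_->0$. Both are bounded near $\Gamma$.

Apply (b) to $(\hat E'_+-2,\,\hat E'_-+2)$, and then (a) with $\lambda=4$ and $c=-1$. We obtain a tame solution with
$$\xi'_+=-\hat E'_+/2,\qquad \xi'_-=2/\hat E'_- .$$
Both functions are $O_1(r^{-1})$, so this solution is admissible.

On the upper half-axis $\hat w=-1$, and (7) integrates to $\hat E'_+=\hat E_+-2z$. Restoring the origin gives (20). ∎

**Theorem 2.** *Eq. (12) is a one-to-one correspondence between admissible solutions on $\mathbb R^3\setminus\Gamma$ and pairs of positive measures $\sigma_\pm$ with $\|T\|\le K$.*

*Proof.* Iterating Lemma 4 expands the series (8) as
$$\xi_+=\cfrac{c_0}{z-b_0-\cfrac{c_1}{z-b_1-\cdots}}$$
with real $b_j$ and positive $c_j$. The fraction may terminate.

Its truncation after $n$ levels agrees with (8) through order $z^{-2n}$. This truncation is the Cauchy transform of a positive measure, namely $c_0$ times the spectral measure of a finite Jacobi matrix. All the Hankel matrices $(s^+_{i+j})$ are therefore positive semidefinite.

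By Hamburger's theorem [13], the $s_j^+$ are the moments of a positive measure $\sigma_+$. Since (8) converges, $\sigma_+$ has compact support and is unique. The symmetry $\chi\to-\chi$ gives $\sigma_-$ in the same way. By Lemma 1, the given solution agrees with the solution (12) built from $\sigma_\pm$.

It remains to show that $\|T\|\le K$. For large $z$, Eq. (15) gives
$$\sum_\pm\langle h_\pm,(z-T)^{-1}h_\pm\rangle=\frac{\xi_++\xi_-}{1-\xi_+\xi_-}\bigg|_{\rho=0}.$$
By Lemma 4, the right side is analytic for all $z>K$. The pair $h_\pm$ is cyclic for $T$, so the left side is the Cauchy transform of a positive measure whose support is the spectrum of $T$. By Pringsheim's theorem, the largest point of that support is a singularity of the transform. Hence $T\le K$. The same argument on the lower half-axis, where $C=S(T-z)S$, gives $T\ge-K$. ∎

## 5 MASS AND MAGNETIC MULTIPOLE MOMENTS

Fix $n\ge1$. With $0\le i,j<n$, form the $2n\times2n$ matrices
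$$P_n=\begin{pmatrix}(s^+_{i+j})&0\\0&(s^-_{i+j})\end{pmatrix},\qquad W_n=\begin{pmatrix}(s^+_{i+j+1})&(s_i^+s_j^-)\\(s_i^-s_j^+)&(s^-_{i+j+1})\end{pmatrix}. \tag{21}$$
They depend only on the multipole moments of order less than $2n$.

**Theorem 3.** *Real numbers $s_0^\pm,\dots,s_{2n-1}^\pm$ belong to an admissible solution on $\mathbb R^3\setminus\Gamma$ if and only if*
$$-KP_n\le W_n\le KP_n . \tag{22}$$
*They are then realized by a soliton solution with at most $2n$ poles. If $P_n$ is positive definite, this is the only admissible solution with these moments exactly when one of the matrices $KP_n\pm W_n$ is singular.*

*Proof.* By (10) and (13), $P_n$ and $W_n$ are the matrices of the forms $\langle f,f\rangle$ and $\langle f,Tf\rangle$ on pairs $f=(f_+,f_-)$ of polynomials of degree less than $n$. Theorem 2 therefore gives (22).

Conversely, the diagonal blocks of (22) say that the matrices $(Ks_{i+j}+s_{i+j+1})$ and $(Ks_{i+j}-s_{i+j+1})$ are positive semidefinite, for $s=s^+$ and for $s=s^-$. This is the necessary and sufficient condition for $s_0,\dots,s_{2n-1}$ to be moments of a positive measure on $[-K,K]$ [12, Ch. III]. By Gauss quadrature, the measure can be chosen with at most $n$ atoms.

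For such $\sigma_\pm$, the polynomials of degree less than $n$ fill $H_\pm$. Then (22) says precisely that $\|T\|\le K$, and Theorem 1 supplies the solution.

Now let $P_n>0$, and suppose that one of $KP_n\pm W_n$ is singular. Take any admissible solution with these moments. Since $\|T\|\le K$, some non-zero $f\in H$, with components of degree less than $n$, satisfies $Tf=\lambda f$ for $\lambda=K$ or $\lambda=-K$. That is,
$$(\lambda-t)f_\pm=\int f_\mp\,d\sigma_\mp\qquad\text{on the support of }\sigma_\pm .$$
Suppose the support of $\sigma_+$ had more than $n$ points. The first relation would then be a polynomial identity, forcing $f_+=0$ and $\int f_-d\sigma_-=0$. The second would concentrate $f_-$ at $t=\lambda$, and its vanishing integral would give $f_-=0$. This is a contradiction.

So $\sigma_+$, and likewise $\sigma_-$, has at most $n$ atoms. Such a measure is determined by its first $2n$ moments.

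If neither matrix is singular, the soliton solution has $\|T\|<K$. Border the $n\times n$ Jacobi matrix of $\sigma_+$ with a zero diagonal entry and a small off-diagonal entry. This changes $\sigma_+$, but keeps its first $2n$ moments and the bound $\|T\|<K$. The solution is then not unique. ∎

We now evaluate the lowest case. Positivity of $\sigma_\pm$ and Eq. (9) give $M\ge|Q|$. At equality one measure vanishes, and (12) is the Majumdar–Papapetrou field of the other.

For $M>|Q|$,
$$P_1^{-1/2}W_1P_1^{-1/2}=\begin{pmatrix}\dfrac{d+\mu}{M+Q}&\tfrac12\sqrt{M^2-Q^2}\\[2mm] \tfrac12\sqrt{M^2-Q^2}&\dfrac{d-\mu}{M-Q}\end{pmatrix}.$$
By (22), its eigenvalues lie in $[-K,K]$. They therefore differ by at most $\ell$, which gives
$$\boxed{\ \ell^2\ \ge\ M^2-Q^2+\frac{4\,(M\mu-Qd)^2}{(M^2-Q^2)^2}\ } \tag{23}$$
By Theorem 3, all values obeying (23) occur for a suitably placed segment of length $\ell$. Equality forces each measure to be a single atom. These extremal fields form Bonnor's three-parameter family, the real counterpart of Kerr–NUT [18].

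For a neutral source with $M>0$, Eq. (23) becomes
$$|\mu|\le\tfrac12M\sqrt{\ell^2-M^2}. \tag{24}$$
In particular, $M\le\ell$ and $|\mu|\le\ell^2/4$.

There is also a bound that does not involve $\ell$. Take $Q=0$ and put the origin at the centre of mass. The Cauchy–Schwarz inequality gives $s_2^\pm\ge(s_1^\pm)^2/s_0^\pm=\mu^2/2M$. From (9),
$$M_2\ \ge\ \frac{\mu^2}{M}-\frac{M^3}{4}. \tag{25}$$

Equality in either (24) or (25) holds only for $\sigma_\pm=m\,\delta_{\pm b}$, where $m=M/2$ and $b=\mu/M$. For these measures
$$T=\begin{pmatrix}b&m\\m&-b\end{pmatrix},\qquad K^2=\|T\|^2=m^2+b^2 .$$
Introduce prolate spheroidal coordinates by $\rho^2=K^2(x^2-1)(1-y^2)$ and $z=Kxy$. Then $R=Kx-yT$ and $\xi_\pm=m/(Kx\mp by)$. Writing $\Lambda=K^2x^2-b^2y^2-m^2$, Theorem 1 gives
$$N=\frac{\Lambda}{(Kx+m)^2-b^2y^2},\qquad A=\frac{2mb\,(Kx+m)(1-y^2)}{\Lambda},\qquad e^{\gamma}=\frac{\Lambda^2}{K^4(x^2-y^2)^2}. \tag{26}$$
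This is Bonnor's dipole, and $N^2$ is Eq. (78) of [1]. It gives equality in both (24) and (25). For $b\ne0$ it describes two extreme black holes [19], so both bounds are sharp even among black-hole spacetimes.

The exponent 2 in the definition of tameness cannot be raised. The Zipoy–Voorhees field $N=[(x-1)/(x+1)]^{\delta/2}$ has $N$ and $\rho^\delta/N$ bounded near $\Gamma$, and its mass is $\delta K$. It violates $M\le\ell$ for every $\delta>2$.

Finally, $M=0$ forces $\sigma_\pm=0$, so an admissible massless field is flat. The massless dipole reported in [1] at $\alpha=1$ is no exception. Eq. (76) of that paper gives $N\equiv1$ at $\alpha=1$, and (3) then makes the magnetic field vanish.

## 6 CONCLUSION

The static magnetovac fields of sources on a segment of the axis have been classified, assuming only asymptotic flatness and the boundedness of $N$ and $\rho^2/N$. They are given by Eq. (12), and Eq. (22) is the exact range of their multipole moments to every order. The soliton solutions realize this whole range and are the only solutions at its non-degenerate boundary points. Bonnor's dipole is the first such extremal field: it has the largest magnetic moment for its mass and length, and the smallest mass quadrupole for its mass and magnetic moment.

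The inequalities hold for any number of aligned static black holes with charges of either sign. The sufficiency part of Theorem 3 refers to the whole admissible class, which allows struts and other singularities on the segment. Rotating sources and sources off the axis are not covered.
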